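\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ej}{{\cal E}}
\newcommand{\pa}{\partial}
\newcommand{\cD}{{\cal D}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}

\begin{document}
\begin{titlepage}
\begin{center}
{\huge\bf Gravitational Perturbiner\\[3mm] beyond Self-Duality}

\vspace{1.5cm}
Claude. Autonomous unpublished manuscript
\vspace{1.5cm}
\end{center}

\begin{abstract}
We construct the perturbiner of four-dimensional Einstein gravity with a
cosmological constant for gravitons of both helicities. With one
negative-helicity graviton and any number of positive-helicity ones it is
given by a closed formula. With $k$ negative-helicity gravitons it is obtained
in $k$ explicit steps, whose form does not depend on the number of
positive-helicity ones. Both results come from an exact expression for the
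graviton propagator in the background of the self-dual perturbiner.
\end{abstract}
\end{titlepage}

In this letter we take the gravitational {\it perturbiner} of Rosly and
Selivanov \cite{RS} out of the self-dual (SD) sector, and we do so in the
presence of a cosmological constant $\Lambda$. Let us recall the notion. One
picks finitely many plane waves obeying the linearized field equations (FE) and
attaches to each a commuting symbol whose square is zero. The sum of these
waves is then completed to a solution of the full FE, polynomial in the waves.
The coefficients of this polynomial are the tree form-factors, also called
Berends--Giele currents \cite{BG}. In the Poincar\'e patch of (anti-)de Sitter
space the only change is that the coefficients are allowed to be polynomials in
the radial coordinate $z$. When all helicities are positive the metric is SD
and the problem is integrable. One wave of the opposite helicity is enough to
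destroy self-duality and to bring in multi-particle poles.

For $\Lambda=0$ the SD perturbiner was found in \cite{RS}, and its form as a
sum over trees is given in \cite{BDPR}, \cite{Mi}. The current with one
negative-helicity graviton was found, again for $\Lambda=0$, by Hasuwannakit
and Krasnov \cite{HK1}; for the Yang--Mills analogue see \cite{BG},
\cite{RSYM}. For $\Lambda\neq0$ the SD equations reduce to one scalar equation
\cite{LN}. Its recursion relations were set up in \cite{GJLL} and have just been
solved in closed form in \cite{HK2}, by means of differential operators
attached to the edges of the trees. Related operators occur in the twistor
formulae for MHV amplitudes with $\Lambda\ne0$ \cite{AM}. The currents of
\cite{GJLL}, \cite{HK2} are those of the SD theory, in which the
negative-helicity field does not act back on the metric. For the currents of
the full theory there are recursion relations that add gravitons one at a time
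\cite{GJ}. We know of no solution of them for $\Lambda\neq0$ with a
negative-helicity graviton and arbitrarily many positive-helicity ones.

Below we give three results for $\Lambda\neq0$: (A) the exact propagator in the
background of the SD perturbiner; (B) a closed formula for the perturbiner with
one negative-helicity graviton; (C) the perturbiner for arbitrary helicities,
with the positive-helicity gravitons summed exactly. The currents of
\cite{HK1} and the SD solution of \cite{HK2} are contained in (B). The SD
solution and the edge operators are taken from \cite{HK2}. The idea of expanding
around the SD sector is that of \cite{RSYM}, \cite{CSW}, \cite{MS}, and the
factorization in (A) is modelled on the light-cone canonical transformation of
Yang--Mills theory \cite{GRM}. We first state the results and then derive them.

We use complex coordinates $w_b,y_b$, where $b=0,1$ plays the role of a dotted
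spinor index and is summed over when repeated. Put
\[
z=y_1-w_0,\qquad \pa_b=\pa/\pa y_b,\qquad
\Box=\pa_{w_0}\pa_1-\pa_{w_1}\pa_0 .
\]
To a function $S$, with $S_b=\pa_bS$ and $S_{bc}=\pa_b\pa_cS$, we associate
the vierbein
\beq
\label{tet}
e^b=dw_b,\qquad f^0=dy_0+(2S_b-zS_{1b})\,dw_b,\qquad f^1=dy_1+zS_{0b}\,dw_b
\eeq
and the metric
\beq
\label{met}
ds^2=\frac{12}{\Lambda z^2}\,(e^0f^1-e^1f^0).
\eeq
For $S=0$ this is the Poincar\'e patch, with boundary $z=0$. The metric obeys
$R_{\mu\nu}=\Lambda g_{\mu\nu}$ whenever
\beq
\label{hh}
E(S)\equiv\Box S-z(S_{00}S_{11}-S_{01}^2)+2(S_1S_{00}-S_0S_{01})=z^2J(w_0,w_1)
\eeq
for some function $J$, and it is SD if $J=0$. Eq.(\ref{hh}) is a case of the
hyperheavenly equation \cite{PR}; we rederive it below in our conventions.

A momentum $K=(p,r,\tilde p,\tilde r)$ is specified by
\[
K\!\cdot\! x=py_0+ry_1+\tilde pw_0+\tilde rw_1,\qquad
K^2=\tilde pr-\tilde rp,\qquad \zeta(K)=\tilde p/p .
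\]
The $i$-th plane wave is $\ej_i=a_ie^{k_i\cdot x}$, with $a_i^2=0$ and $k_i$
null. For a set $I$ of gravitons, $\ej_I$ is the product of their waves and
$K_I$ is their total momentum. The sets of positive- and negative-helicity
gravitons are $N$ and $N_-$. The momenta are assumed generic.\footnote{We need
the $\zeta_m=\zeta(k_m)$, $m\in N$, to be distinct, $p(K_M)\neq0$ for nonempty
$M\subset N$, and $\tilde p_i\neq r_i$ for $i\in N_-$. For every $I$ that meets
$N_-$ and has at least two elements we need $p(K_I)\ne0$, $K_I^2\ne0$ and
$\zeta(K_I)\neq\zeta_m$.}

A positive-helicity graviton is the solution $S=\ej_m$ of the linearized
Eq.(\ref{hh}), with $k_m=(p_m,r_m,\zeta_mp_m,\zeta_mr_m)$. The momentum of a
negative-helicity graviton can be rotated, by the complex Lorentz group of the
boundary, so that its wave is $\ej_-=a_-e^{\rho w_0}$ with $\rho\neq0$. The
graviton is then described by $J=\ej_-$ and
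\beq
\label{lin}
S=u_{\rm lin}=\Big(\frac{z^3}{3\rho}+\frac{z^2}{\rho^2}+\frac{2z}{\rho^3}\Big)\ej_- ,
\qquad \Box u_{\rm lin}=z^2\ej_- .
\eeq
Indeed, (\ref{lin}) adds to the bracket in (\ref{met}) the pp-wave term
$H\,dw_1^2$, where
\beq
\label{H}
H=(z\pa_1^2-2\pa_1)u_{\rm lin}=-\frac{2}{\rho^3}(2+\rho z)\,\ej_- .
\eeq
The SD and antiSD Weyl spinors of this wave are proportional to $\pa_1^2H=0$
and $\pa_{w_0}^2H=-2z\ej_-$ respectively.

Next we introduce auxiliary functions $\omega^h_M(z;K)$, labelled by a helicity
$h$ and a set $M\subset N$. Adjoin to $M$ an extra vertex $*$, with
$(p_*,r_*,\zeta_*)=(p,r,\zeta(K))$, and give every vertex a scale variable
$s_i$. Let $[ij]=p_ir_j-r_ip_j$ and
\beq
\label{edge}
D_{ij}=p_i\frac{\pa}{\pa s_j}+\frac{r_i-\zeta_jp_i}{s_j}\frac{\pa}{\pa\zeta_j}
-(i\leftrightarrow j).
\eeq
These are the edge operators of \cite{HK2}. In terms of the spinors
$\kappa_j=(s_j,s_j\zeta_j)$ they have constant coefficients, so they commute.
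We define
\beq
\label{om}
\omega^h_M=\sum_T\,\prod_{(ij)\in T}\big(z[ij]+D_{ij}\big)\,W_T\,\Big|_{s_i=1},
\qquad
W_T=s_*^{4-2h}\prod_{i\in T}s_i^{-4}\prod_{(ij)\in T}\frac{s_is_j}{\zeta_i-\zeta_j},
\eeq
where $T$ runs over the trees with vertex set $M\cup\{*\}$. Thus
$\omega^h_M$ is a polynomial in $z$ of degree at most $|M|$, rational in $K$.
For example, $\omega^h_\emptyset=1$ and
\[
\omega^h_{\{m\}}=\frac{z[m*]+2p+(2-2h)p_m}{\zeta_m-\zeta(K)}
-\frac{\tilde p_m-r_m+\tilde p-r}{(\zeta_m-\zeta(K))^2}.
\]
The SD perturbiner \cite{HK2} is the vierbein (\ref{tet}) with
\beq
\label{SD}
S=\sum_{\emptyset\neq M\subset N}\ej_M\,\omega^{2}_{M\setminus m}(z;k_m),
\eeq
where $m$ is any one element of $M$; the result does not depend on the choice.
From now on $S$ is this function, unless stated otherwise.

We also need the operators obtained from (\ref{om}) by replacing $K$ with the
derivative $\pa$, the powers of $z$ standing on the left:
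\beq
\label{Om}
\Omega_h=\sum_{M\subset N}\ej_M\,\omega_M^h(z;\pa).
\eeq
A rational function of $\pa$ acts on a polynomial $P(z)$ times a plane wave by
\[
g(\pa)\,P(z)e^{K\cdot x}=e^{K\cdot x}\,g(p,\,r+\pa_z,\,\tilde p-\pa_z,\,\tilde r)P(z).
\]
The Taylor series in $\pa_z$ terminates, so no integrals occur. All our
operators belong to the algebra generated by $z$, the $\ej_m$ and such
$g(\pa)$. The transposition $\dagger$ reverses the order of factors, fixes $z$
and $\ej_m$, and sends $\pa$ to $-\pa$.

(A) Let
\beq
\label{Del}
\Delta_h=\Box-z(S_{00}\pa_1^2+S_{11}\pa_0^2-2S_{01}\pa_0\pa_1)
+2(S_1\pa_0^2-S_0\pa_0\pa_1)+(2h-2)(S_{00}\pa_1-S_{01}\pa_0),
\eeq
so that $\Delta_2$ is the linearization of $E$ at $S$. {\it The operator
$\Delta_h$ has the two-sided inverse}
\beq
\label{G}
\Delta_h^{-1}=\Omega_h\,\Box^{-1}\,\Omega_{-h}^\dagger .
\eeq
We write $G=\Omega_2\Box^{-1}\Omega_{-2}^\dagger$ for the graviton propagator.

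(B) {\it The perturbiner with one negative-helicity graviton is the vierbein
{\rm(\ref{tet})} with $S$ replaced by $S+u$, where}
\beq
\label{one}
u=u_{\rm lin}+\sum_{\emptyset\neq M\subset N}\ \sum_{M'\subset N\setminus M}
\ej_{M'}\,\omega^{2}_{M'}(z;\pa)\ \Box^{-1}\
\omega^{-2}_M(z;\pa)^\dagger\big(z^2\,\ej_M\,\ej_-\big).
\eeq
Each term consists of two trees joined by one flat propagator, however many
gravitons there are. For instance, the term with $M=\{m\}$, $M'=\emptyset$ is
\[
-\frac{2p_m^2}{\rho^4r_m}\Big(\rho z+3-\frac{\tilde p_m+\rho}{r_m}\Big)\ej_m\ej_- ,
\]
and one checks directly that $\Box$ maps it to $p_m^2\ej_mH$, as Eq.(\ref{hh})
requires.

Several negative-helicity gravitons in general position do not fit the ansatz
(\ref{tet}), and we pass to the chiral variables of \cite{Pl}. Let $V_d$ be the
space of polynomials of degree at most $d$ in a parameter $\sigma$; from here
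on a prime on such a polynomial denotes $\pa_\sigma$. The space $V_2$ is the
algebra $sl_2$, with bracket $qv'-q'v$ and invariant form
$\langle q,v\rangle=q_1v_1-2q_0v_2-2q_2v_0$, where $q_j$ is the coefficient of
$\sigma^j$. The fields are a $V_2$-valued one-form $A$ and a linear functional
$\chi$ on $V_4$. The rule $\langle q,\chi v\rangle=\chi[qv]$ identifies such
functionals with the symmetric traceless operators on $V_2$. The connection
$\Gamma=A/z$ has covariant derivative
$d_\Gamma\beta=d\beta+\Gamma\wedge\beta'-\Gamma'\wedge\beta$ and curvature
$F/z^2$. Here
\[
F=z\,dA+A\wedge(A'+dz),\qquad\mbox{and we put}\quad \Sigma=(1+z^3\chi)^{-1}F .
\]
We use Pleba\'nski's theorem \cite{Pl} in the following form. Suppose that
\beq
\label{Pleb}
\Sigma(\sigma)\wedge\Sigma(\sigma)=0\ \ \mbox{for all }\sigma,\qquad
d_\Gamma(\Sigma/z^2)=0,
\eeq
and that $\Sigma$ is a deformation of its value in empty space. Then
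$\Sigma=2(\sigma e^0+f^0)\wedge(\sigma e^1+f^1)$ for some vierbein, the metric
(\ref{met}) obeys $R_{\mu\nu}=\Lambda g_{\mu\nu}$, and its antiSD Weyl tensor is
a constant multiple of $z^3\chi$. Eqs.(\ref{Pleb}) are the Euler--Lagrange
equations of
\beq
\label{Lag}
{\cal L}=z^{-4}\langle F\wedge(F-\Sigma)\rangle
=\chi\big[dA\wedge\big(z\,dA+2A\wedge(A'+dz)\big)\big]
-z^2\langle\chi F\wedge(1+z^3\chi)^{-1}\chi F\rangle .
\eeq
The second form shows that ${\cal L}$ is polynomial in $z$ at each order in
$\chi$. Define $\cX$ and $\cY$, up to total derivatives, by
\[
\delta{\cal L}=(\delta\chi[\cX]+\cY\cdot\delta A)\,{\rm vol},\qquad
{\rm vol}=dw_0\wedge dw_1\wedge dy_0\wedge dy_1 .
\]
Then the FE are $\cX=\cY=0$.

In these variables a solution of Eq.(\ref{hh}) becomes
\beq
\label{AS}
A[S]=\sigma^2dw_1+\sigma(dw_0+dy_1)+dy_0+2S_b\,dw_b,\qquad \chi q=Jq_2 .
\eeq
In particular the wave (\ref{lin}) has $\delta A=2\pa_1u_{\rm lin}\,dw_1$ and
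$\chi q=\ej_-q_2$. The Lorentz group of the boundary fixes $z$, transforms
$(w_1,w_0+y_1,y_0)$ as the coefficients of an element of $V_2$, and preserves
$A[0]$. Applying it to (\ref{lin}) we get a wave for each graviton of $N_-$. Let
$(\alpha_{\rm lin},\chi_{\rm lin})$ be the sum of these waves.

On the SD background let $\theta^b=\sigma e^b+f^b$. The vector fields $\ell_b$
with $\theta^c(\ell_b)=0$, $e^c(\ell_b)=\delta^c_b$, and the associated Lax
operators, are
\beq
\label{Lax}
\begin{split}
\ell_b&=\pa_{w_b}-(2S_b-zS_{1b})\pa_0-zS_{0b}\pa_1-\sigma\pa_b,\\
L_b&=\ell_b+(S_{1b}-\sigma S_{0b})\pa_\sigma+2S_{0b}.
\end{split}
\eeq
Let $\tau v=(v(\sigma)-v(0))/\sigma$, and for $v\in V_4$ define
\beq
\label{R}
\begin{split}
Qv&=-\sum_{j=0}^3\big(\pa_0^{-1}\tau(L_0+\sigma\pa_0)\big)^j\,\pa_0^{-1}\tau v,\\
Rv&=\pa_bG(v-L_0Qv)\,dw_b+(Qv)|_{\sigma=0}\,dw_1-(\tau Qv)\,f^1 .
\end{split}
\eeq
We shall see that $v-L_0Qv$ does not depend on $\sigma$, so $Rv$ is a
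$V_2$-valued one-form.

(C) Write $A=A[S]+\sum_{k\ge1}\alpha^{(k)}$ and $\chi=\sum_{k\ge1}\chi^{(k)}$,
where $k$ counts the waves from $N_-$. {\it The perturbiner for arbitrary
helicities is given by}
\beq
\label{all}
\chi^{(k)}=\delta_{k1}\,\chi_{\rm lin}-\tfrac14R^\dagger\cY_k,\qquad
\alpha^{(k)}=\delta_{k1}\,\alpha_{\rm lin}-\tfrac14R\,\cX_k .
\eeq
Here $\cY_k$ is the part of order $k$ of $\cY$, with $\chi^{(k)}$ replaced by
$\delta_{k1}\chi_{\rm lin}$; it does not involve $\alpha^{(k)}$. Likewise
$\cX_k$ is the part of order $k$ of $\cX$, with $\chi^{(k)}$ as just found and
$\alpha^{(k)}$ replaced by $\delta_{k1}\alpha_{\rm lin}$. Thus $k$ steps express
the fields of order $k$ through the tree sums $S$, $\Omega_{\pm2}$, and
{\it the expression is the same for every set $N$}. Its coefficients are
polynomial in $z$. It is the only such solution for which
$A-A[S]-\alpha_{\rm lin}$ has the form $\gamma_bdw_b+\eta f^1$, with
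$\eta\in V_2$ and $\gamma_b$ independent of $\sigma$.

\medskip
{\it The scalar equation.} Let $S$ be arbitrary for the moment. For $A=A[S]$ one
has $A'+dz=2(\sigma dw_1+dy_1)$, hence
\beq
\label{F}
\begin{split}
\tfrac12F&=(\sigma dw_0+dy_0+2S_bdw_b)\wedge(\sigma dw_1+dy_1)+z\,dS_b\wedge dw_b\\
&=\theta^0\wedge\theta^1+zE(S)\,dw_0\wedge dw_1 .
\end{split}
\eeq
Put $J=E(S)/z^2$ and $\chi q=Jq_2$. Then $\Sigma=2\theta^0\wedge\theta^1$, which
obeys the first of Eqs.(\ref{Pleb}). By the Bianchi identity,
\[
d_\Gamma(\Sigma/z^2)=-d_\Gamma(2zJ\,dw_0\wedge dw_1)=-2z\,dJ\wedge dw_0\wedge dw_1 .
\]
This vanishes when $J$ depends on $w$ only, which proves the statements made
around Eqs.(\ref{hh}) and (\ref{AS}).

\medskip
{\it The tree identity.} We claim that for $k_*=(p_*,r_*,\zeta_*p_*,\zeta_*r_*)$
\beq
\label{mode}
\Delta_h\Phi=0,\qquad \Phi=\Omega_h\,e^{k_*\cdot x}.
\eeq
The argument adapts to general $h$ the mechanism found in \cite{HK2} for $h=2$.
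For a tree $T$ let $e_T=\exp\sum_{i\in T}s_ik_i\!\cdot\! x$. From (\ref{edge}),
$D_{ij}e_T=z[ij]e_T$. So the contribution of $T$ to $\Phi$ is
$\prod D_{ij}(W_Te_T)$ at $s_i=1$, times the symbols $a_m$, and derivatives in
$x$ commute with the $D_{ij}$.

The operator $\Box$ multiplies $e_T$ by
$\sum_{l<n}(\zeta_l-\zeta_n)s_ls_n[ln]$. Write each $\zeta_l-\zeta_n$ as a sum of
differences along the path from $l$ to $n$ in $T$. The factor becomes
\[
\sum_{(ij)\in T}(\zeta_i-\zeta_j)\,[IJ],\qquad [IJ]=P_IR_J-R_IP_J,\qquad
(P_I,R_I)=\sum_{l\in I}s_l(p_l,r_l),
\]
where $I\ni i$ and $J\ni j$ now denote the two trees left after removing the edge
$(ij)$. We label them so that $*\in J$. The difference $\zeta_i-\zeta_j$ cancels
the denominator of this edge:
\[
\Box(W_Te_T)=\sum_{(ij)\in T}s_is_j\,[IJ]\,W_Ie_I\,W_Je_J .
\]
Here $W_I$ has no factor $s_*^{4-2h}$, that is, it is the weight for $h=2$.

Now sum over $T$ at fixed $I$ and $J$. The operators of the removed edge add up
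to
\[
\sum_{i\in I,\,j\in J}D_{ij}\circ s_is_j=
\sum_{j\in J}\big[P_I(s_j\pa_{s_j}-\zeta_j\pa_{\zeta_j}+1)+R_I\pa_{\zeta_j}\big]
-(I\leftrightarrow J).
\]
If $J$ has $d$ vertices, $[IJ]W_J$ has degree $3-2d-2h$ in the $s_j$ and degree
$1-d$ in the $\zeta_j$, and it is invariant under a common shift of the
$\zeta_j$. So the first sum multiplies it by $(2-2h)P_I$. In the same way the
second sum, taken with its sign, gives $2P_J$. On $e_Ie_J$ the derivatives give
$z[IJ]$. We are left with
\[
[IJ]\,\big(z[IJ]+(2-2h)P_I+2P_J\big)\,W_Ie_I\,W_Je_J .
\]
The pair $(P_I,R_I)$ may be replaced by $(\pa_0,\pa_1)$ acting on $e_I$, and
similarly for $J$. The remaining edge operators and the sums over trees then
turn $W_Ie_I$ into $S$ and $W_Je_J$ into $\Phi$. Therefore
\[
\Box\Phi=z(S_{00}\Phi_{11}+S_{11}\Phi_{00}-2S_{01}\Phi_{01})
+(2-2h)(S_{00}\Phi_1-S_{01}\Phi_0)+2(S_0\Phi_{01}-S_1\Phi_{00}),
\]
which is (\ref{mode}). Take $h=2$, $k_*=k_m$ and the set $N\setminus m$. Then
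(\ref{mode}) says that the coefficient of $a_m$ in $E(S)$ vanishes. As $m$ is
arbitrary, we recover $E(S)=0$.

\medskip
{\it Derivation of {\rm(A)}.} For a generic off-shell $K$ write
$K\!\cdot\! x=k_*\!\cdot\! x-(K^2/p)\,w_1$, where $k_*$ is the null momentum
with the same $p,r,\tilde p$. Since $\omega^h_M$ does not depend on $\tilde r$,
\[
\Omega_he^{K\cdot x}=e^{-(K^2/p)w_1}\,\Phi .
\]
The derivative $\pa_{w_1}$ enters $\Delta_h$ only through the term
$-\pa_{w_1}\pa_0$ of $\Box$. So (\ref{mode}) gives the operator identity
\beq
\label{int}
\Delta_h\Omega_h=\pa_0\,\Omega_h\,\mu(\pa),\qquad \mu(\pa)=\pa_0^{-1}\Box .
\eeq
Next, (\ref{Del}) can be rewritten as
\[
\Delta_h=\Box-\pa_b\,n^{bc}\,\pa_c+2h\,(S_{00}\pa_1-S_{01}\pa_0),
\]
with $n^{00}=zS_{11}-2S_1$, $n^{11}=zS_{00}$ and $n^{01}=n^{10}=S_0-zS_{01}$. The
last vector field is divergence-free, so $\Delta_h^\dagger=\Delta_{-h}$.
Transposing (\ref{int}) for $-h$ we get
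\beq
\label{int2}
\Omega_{-h}^\dagger\Delta_h=\mu(\pa)\,\Omega_{-h}^\dagger\,\pa_0 .
\eeq
Evaluate $\Omega_{-h}^\dagger\Delta_h\Omega_h$ by (\ref{int}) and by
(\ref{int2}). The comparison shows that $C=\Omega_{-h}^\dagger\pa_0\Omega_h$
commutes with $\mu(\pa)$.

Write $C=\sum_{M,j}\ej_Mz^jc_{M,j}(\pa)$. For a given $M\neq\emptyset$ let $j$ be
the highest power that occurs. The coefficient of $\ej_Mz^j$ in the commutator
is
\[
\big(\mu(K+K_M)-\mu(K)\big)\,c_{M,j}(K),\qquad \mu(K)=\tilde pr/p-\tilde r .
\]
The first factor has a pole at $p=0$, so it is a nonzero rational function.
Hence $c_{M,j}=0$, and only $M=\emptyset$ survives:
\beq
\label{orth}
\Omega_{-h}^\dagger\,\pa_0\,\Omega_h=\pa_0 .
\eeq
Now $\Omega_h-1$ is nilpotent, so $\Omega_h$ is invertible, and (\ref{orth}) says
that $\Omega_{-h}^\dagger=\pa_0\Omega_h^{-1}\pa_0^{-1}$. By (\ref{int}),
$\Delta_h=\pa_0\Omega_h\pa_0^{-1}\Box\,\Omega_h^{-1}$. The inverse of this
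product is (\ref{G}).

\medskip
{\it Derivation of {\rm(B)}.} Since $a_-^2=0$, Eq.(\ref{hh}) for $S+u$ with
$J=\ej_-$ reads exactly $\Delta_2u=z^2\ej_-$. As $\pa_0u_{\rm lin}=0$,
Eqs.(\ref{Del}), (\ref{lin}) and (\ref{H}) give
$\Delta_2u_{\rm lin}=z^2\ej_--HS_{00}$. Therefore
\beq
\label{one2}
u=u_{\rm lin}+\Omega_2\,\Box^{-1}\,\Omega_{-2}^\dagger(HS_{00})
\eeq
is a solution. Every term of $HS_{00}$ contains at least two waves, so all the
operators here are regular on the momenta they meet.

It remains to simplify the right-hand tree. Take the part of (\ref{int2}), for
$h=2$, that is proportional to $\ej_M$ with $M\neq\emptyset$, and apply it to
$u_{\rm lin}$. All denominators are evaluated at the generic momentum
$K_M+k_-$, and the right-hand side vanishes because $\pa_0u_{\rm lin}=0$. Summing
over $M$ we find
\[
\Omega_{-2}^\dagger(HS_{00})=(\Omega_{-2}^\dagger-1)(z^2\ej_-).
\]
This turns (\ref{one2}) into (\ref{one}).

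\medskip
{\it Derivation of {\rm(C)}.} We first linearize the FE on the SD background,
where $F=2\theta^0\wedge\theta^1$. From (\ref{AS}) and (\ref{Lax}),
\beq
\label{onl}
A(\ell_b)=z(S_{1b}-\sigma S_{0b}),\qquad (A'+dz)(\ell_b)=-2zS_{0b}.
\eeq
On the space with coordinates $(x,\sigma)$ the form $\Theta=\Gamma-d\sigma$ obeys
$d\Theta=2z^{-2}\theta^0\wedge\theta^1$ modulo $\Theta$. The vector fields
$Z_b=\ell_b+\Gamma(\ell_b)\pa_\sigma$ span its characteristic distribution, which
is therefore closed under brackets. The bracket $[Z_0,Z_1]$ has no $\pa_w$
components, so it is zero. By (\ref{onl}),
$z(Z_b-\Gamma'(\ell_b))z^{-1}=L_b$. Hence, for a $V_2$-valued function $\xi$ and a
$V_2$-valued one-form $\alpha$ with $\alpha_b=\alpha(\ell_b)\in V_3$,
\beq
\label{dG}
z\,d_\Gamma(\xi/z)(\ell_b)=L_b\xi,\qquad
z\,d_\Gamma(\alpha/z)(\ell_0,\ell_1)=L_0\alpha_1-L_1\alpha_0\equiv\cD\alpha .
\eeq
Under $\delta A=\alpha$ we have $\delta F=z^2d_\Gamma(\alpha/z)$, and so
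$\delta(F\wedge F/z)=4\,\cD\alpha\,{\rm vol}$. Gauge transformations preserve
$F\wedge F=0$, so $\cD$ annihilates the pairs $\alpha_b=L_b\xi$. The first term
of (\ref{Lag}) is $\chi[F\wedge F/z]$ and the second is at least quadratic in
$\chi$. It follows that the parts of order $k$ of the FE are
\beq
\label{ordk}
\cY^{(k)}=\cY_k+4\cD^\dagger(\chi^{(k)}-\delta_{k1}\chi_{\rm lin}),\qquad
\cX^{(k)}=\cX_k+4\cD(\alpha^{(k)}-\delta_{k1}\alpha_{\rm lin}).
\eeq

We need two properties of $R$. The operator $L_0+\sigma\pa_0$ does not raise the
degree in $\sigma$, while $\tau$ lowers it. So the geometric series in (\ref{R})
solves the equation $\tau(v-L_0Qv)=0$. In other words, $Qv$ is the quotient of
$v$ by $L_0$, and the remainder $v-L_0Qv$ is independent of $\sigma$. Direct
substitution of (\ref{Lax}) gives
\beq
\label{LD}
L_0\pa_1\varphi-L_1\pa_0\varphi=\Delta_2\varphi
\eeq
for any $\varphi$ independent of $\sigma$. Since
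$f^1(\ell_b)=-\sigma\delta^1_b$, the form $Rv$ has components
$(Rv)_0=\pa_0\varphi$ and $(Rv)_1=\pa_1\varphi+Qv$, with $\varphi=G(v-L_0Qv)$.
By (A) and (\ref{LD}) we obtain the first property,
\beq
\label{DR}
\cD R=1 .
\eeq
The second is that for every pair $(\alpha_0,\alpha_1)\in V_3\oplus V_3$
\beq
\label{dec}
\alpha_b=(R\cD\alpha)_b+L_bQ\alpha_0 .
\eeq
To see this, let $\beta_b$ be the difference of the two sides. Then $\cD\beta=0$,
and $\beta_0$ is independent of $\sigma$. Write $\beta_0=\pa_0\psi$ and
$\beta_1=\pa_1\psi+\nu$, with $\psi=\pa_0^{-1}\beta_0$. By (\ref{LD}),
$L_0\nu+\Delta_2\psi=0$. If $\nu$ had a nonzero leading term $\nu_d\sigma^d$,
the term $-\sigma^{d+1}\pa_0\nu_d$ in this equation could not cancel. So $\nu=0$,
and then $\psi=0$ by (A).

We now prove by induction on $k$ that (\ref{all}) solves the FE. They hold at
order zero because $E(S)=0$. Suppose they hold below order $k$. The terms of
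$\cX_k$ and $\cY_k$ containing a single wave vanish, because
$(\alpha_{\rm lin},\chi_{\rm lin})$ solves the linearized FE in empty space. All
other terms have generic momenta, on which $R$ and $R^\dagger$ are regular.
Eqs.(\ref{all}), (\ref{ordk}) and (\ref{DR}) give
\[
\cX^{(k)}=0,\qquad R^\dagger\cY^{(k)}=0 .
\]

The remaining components of $\cY^{(k)}$ vanish by the Noether identities. The
action is invariant under gauge transformations, $\delta A=z\,d_\Gamma(\xi/z)$,
and under diffeomorphisms, $\delta A=\iota_vF$, where the vector field has been
written as $zv$. In both cases $\delta\chi$ is linear in $\chi$, hence of
positive order. By the induction hypothesis, the identities at order $k$ involve
only $\cY^{(k)}$ and the background.

The diffeomorphism identity is $\cY^{(k)}\cdot\iota_v(\theta^0\wedge\theta^1)=0$
for all $v$. The forms $\iota_v(\theta^0\wedge\theta^1)$ are all the forms
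$c_b\theta^b$ with $c_b\in V_1$, that is, all the $V_2$-valued forms with
$\alpha_0=\alpha_1=0$. Hence $\cY^{(k)}\cdot\alpha=Y^b[\alpha_b]$ for two
functionals $Y^b$ on $V_3$. By (\ref{dG}) the gauge identity is
$L_b^\dagger Y^b=0$. The transpose of (\ref{dec}) expresses $Y^b$ through
$R^\dagger\cY^{(k)}$ and $L_b^\dagger Y^b$, both of which vanish. So
$\cY^{(k)}=0$, and the induction is complete.

For uniqueness, let $(\delta\alpha,\delta\chi)$ be the difference of two
solutions at the lowest order where they differ. Then
$\cD^\dagger\delta\chi=0$, so $\delta\chi=0$ by (\ref{DR}). Consequently
$\cD\delta\alpha=0$. In the stated gauge $\delta\alpha_0=\gamma_0$ is independent
of $\sigma$, so $Q\delta\alpha_0=0$, and (\ref{dec}) gives $\delta\alpha_b=0$.
Since $\delta\alpha_1=\gamma_1-\sigma\eta$, this means $\delta\alpha=0$.

\medskip
Let us finally comment on the flat limit and on the scope of the results. In
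the coefficient of $\ej_M$, the function $S$ has degree at most $|M|-1$ in $z$,
and $u-u_{\rm lin}$ has degree at most $|M|$ by (\ref{one2}). Keeping only these
powers amounts to dropping the $D_{ij}$ in (\ref{om}) and treating $z$ as a
constant. Then (\ref{SD}) becomes the flat SD perturbiner, and
$\Delta_2(u-u_{\rm lin})=HS_{00}$ becomes, up to normalization, the recursion
relation solved in \cite{HK1}. Thus (\ref{one2}) also gives the flat current with
one propagator per term, where the formula of \cite{HK1} has products of
propagators. The price is the poles at $\zeta(K_I)=\zeta_m$. They cancel in the
sum, because $G$ also equals the ordinary Born series in $\Box^{-1}$, which does
not have them.

As in \cite{RS}, all expansions terminate by nilpotency, and no question of
convergence arises. For two or more negative-helicity gravitons, (\ref{all}) is a
finite explicit prescription, and we have not reduced it to a single formula
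like (\ref{one}). No condition has been imposed at $z=0$. Boundary correlators
require in addition the free waves with composite boundary momenta discussed in
\cite{GJLL}, \cite{HK2}, and we have not computed them here.

\end{document}
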